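\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}

\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand\hH{\widehat{H}}
\newcommand\ha{\hat{a}}
\newcommand\hh{\hat{h}}
\newcommand\cR{\mathcal{R}}
\newcommand\cN{\mathcal{N}}
\newcommand\cL{\mathcal{L}}
\newcommand\cV{\mathcal{V}}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Rad}{Rad}

\begin{document}

\title[An asymptotically optimal T-ideal]{Jordan homomorphisms and an asymptotically optimal T-ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

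\begin{abstract}
Let $A$ be an associative algebra with involution over an infinite field $F$ with ${\rm char}(F)\ne 2$. Bre\v sar and Zelmanov constructed a T-ideal $G$ such that every Jordan homomorphism on the symmetric elements of $A$ is, modulo an annihilator, standard on $G(A)$. We study how large such a T-ideal can be. Our first main result replaces $G(A)$ by the ideal generated by the values of an explicit polynomial of degree $8$, and the annihilator by a central ideal that annihilates all commutators. Our second main result answers the question asymptotically in characteristic $0$. Every T-ideal with the above property is properly contained in $T_0=T(M_4(F))\cap T(M_{2,2}(E))$. In particular, the bound $T(M_2(F))$ stated by Bre\v sar and Zelmanov has to be corrected. We construct such a T-ideal that contains a power of $T_0$. Its codimensions exceed those of $T_0$, which grow like $16^n$, only by a term that grows like $8^n$, and examples show that the number $8$ cannot be lowered.
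\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is an infinite field with ${\rm char}(F)\ne 2$, and all algebras are associative $F$-algebras, not necessarily unital. Let $A$ be an algebra with an involution $*$, and let $H(A,*)$ be the set of its symmetric elements. A linear map $\varphi$ from $H(A,*)$ to an algebra $B$ is a {\bf Jordan homomorphism} if it preserves the product $x\circ y=xy+yx$. It is {\bf standard} if it extends to a homomorphism on $A$. Jordan homomorphisms defined on a whole algebra $A$ are the special case of $A\oplus A^{\rm op}$ with the exchange involution. For them, standard means being the sum of a homomorphism and an antihomomorphism with orthogonal images.

N.\ Jacobson and C.\ E.\ Rickart \cite{JR} and W.\ S.\ Martindale \cite{Mar} proved that $\varphi$ is standard if the unity of $A$ is a sum of three orthogonal symmetric idempotents, each generating $A$ as an ideal. K.\ McCrimmon \cite{Mc} replaced the idempotents by a condition involving the tetrad-eating T-ideal of E.\ Zelmanov \cite{Z}. Recently, M.\ Bre\v sar and Zelmanov \cite{BZ} obtained two results in this direction. The first concerns Jordan epimorphisms of unital algebras equal to their commutator ideals, and Cao Minh Nam \cite{Cao} has since removed surjectivity from it. The second makes no assumption on $A$, and instead restricts $\varphi$ to the values of a T-ideal. It is this result that we improve. The survey \cite{BZs} gives more background.

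We need some terminology. We write $\langle S\rangle$ for the subalgebra generated by a set $S$, $K(B)$ for the commutator ideal of $B$, and $\Ann(B)$ for the two-sided annihilator of $B$. There is no loss in assuming that $B=\langle\varphi(H(A,*))\rangle$.
\begin{enumerate}
\item[(a)] Let $N$ be a $*$-invariant ideal of $A$. We call $\varphi$ {\bf center-by-standard on $N$} if there are a central ideal $Z\subseteq K(B)$ of $B$ with $ZK(B)=(0)$ and a homomorphism $\psi:N\to K(B)/Z$ such that $\psi(h)=\varphi(h)+Z$ for all $h\in H(N,*)$.
\item[(b)] Let $P$ be a T-ideal that is invariant under the reversal of words, so that $P(A)$ is always $*$-invariant. Put $B'=\langle\varphi(H(P(A),*))\rangle$. We call $P$ {\bf admissible} if, for all $A$, $*$ and $\varphi$, the induced map $H(P(A),*)\to B'/\Ann(B')$ extends to a homomorphism of $\langle H(P(A),*)\rangle$.
\end{enumerate}
Condition (b) is the annihilator-by-standard condition of \cite{BZ}, except that we ask for an extension only to the subalgebra generated by the symmetric elements of $P(A)$. If every $\varphi$ is center-by-standard on $P(A)$, then $P$ is admissible, because $B'\subseteq K(B)$ gives $B'\cap Z\subseteq \Ann(B')$. Our positive results will give the stronger property (a), and our negative results will exclude the weaker property (b). The ideal $Z$ cannot be dispensed with, by \cite[Proposition 3.12]{BZ}.

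Let $T(R)$ denote the T-ideal of identities of an algebra $R$, and write $M_n=M_n(F)$. Theorem 3.1 of \cite{BZ} asserts that there is an admissible T-ideal modulo which every element of $T(M_2)$ is nilpotent. No generators of it are given. Moreover, the statement needs a correction in the case of an involution. The list of simple algebras at the end of its proof omits $M_4$ with the symplectic involution, and a classical example shows that every admissible T-ideal lies in $T(M_4)$ (Example \ref{ex1}). Once this case is added, the argument of \cite{BZ} leads to $T(M_4)$ in place of $T(M_2)$.

In Section \ref{sec2} we show that every Jordan homomorphism is center-by-standard on the ideal generated by the values of one explicit polynomial of degree $8$, a discriminant (Theorem \ref{td}). The proof does not use tetrad-eating ideals, and the result contains Martindale's theorem.

Sections \ref{sec3} and \ref{sec4} address the question of how large an admissible T-ideal can be. Let $E=E_0\oplus E_1$ be the unital Grassmann algebra on countably many generators. Let $M_{k,l}(E)$ be the algebra of block matrices with diagonal blocks of sizes $k$ and $l$ over $E_0$ and off-diagonal blocks over $E_1$. Put
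$$T_0=T(M_4)\cap T(M_{2,2}(E)).$$
We prove that every admissible T-ideal is properly contained in $T_0$ (Theorem \ref{tneg}). We also construct an admissible T-ideal $G$ which, in characteristic $0$, contains a power of $T_0$ and agrees with $T_0$ asymptotically (Theorem \ref{tpos}). More precisely, let $c_n(P)$ be the dimension of the space of multilinear polynomials in $x_1,\dots,x_n$ modulo $P$. Then
$$\lim_{n\to\infty}c_n(T_0)^{1/n}=16,\qquad \lim_{n\to\infty}\bigl(c_n(G)-c_n(T_0)\bigr)^{1/n}=8,$$
and no admissible T-ideal achieves a number smaller than $8$ (Corollary \ref{cfin}).

We do not determine a largest admissible T-ideal exactly. Also, the optimality statements concern T-ideals that work for all involutions, as in \cite{BZ}. We claim no optimality for the exchange involution alone.

\section{Jordan homomorphisms on the discriminant ideal}\label{sec2}

For a polynomial $\Pi\in F[\lambda_0,\dots,\lambda_n]$, let $\Pi(a;x_1,\dots,x_n)$ be obtained by replacing each monomial $\lambda_0^{i_0}\cdots\lambda_n^{i_n}$ by $a^{i_0}x_1a^{i_1}\cdots x_na^{i_n}$. This device is due to E.\ Formanek \cite{For}. Put
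$$\Delta=(\lambda_0-\lambda_1)(\lambda_1-\lambda_2)(\lambda_0-\lambda_2),\qquad d(a;x,y)=\Delta^2(a;x,y).$$
The {\bf discriminant ideal} $D(A,*)$ is the ideal of $A$ generated by all $d(a;x,y)$ with $a\in H(A,*)$ and $x,y\in A$. It is $*$-invariant, since $d(a;x,y)^*=d(a;y^*,x^*)$.

Note that $d$ does not change when a scalar is added to $a$. Let $e_1,e_2,e_3$ be orthogonal symmetric idempotents of the unital hull of $A$. Taking for $a$ their linear combination with distinct coefficients, we get
\begin{equation}\label{three}
e_1Ae_2Ae_3\subseteq D(A,*).
\end{equation}

Adjoining unities to $A$ and $B$ does not change $K(B)$. In proving that $\varphi$ is center-by-standard on an ideal, we may and will assume that $A$ is unital. We write $H=H(A,*)$, $\{x\}=x+x^*$, $\ad_a x=[a,x]$, and $x=x_++x_-$ for the decomposition into the symmetric and the skew-symmetric part.

Let $U$ be the special universal envelope of $H$, let $h\mapsto\hh$ be the universal Jordan homomorphism, and let $\hH$ be its image. The element $\hat 1$ is the unity of $U$, and $U$ has an involution $*$ that fixes $\hH$. There are homomorphisms $t:U\to A$ and $\chi:U\to B$ with $t(\hh)=h$ and $\chi(\hh)=\varphi(h)$. Put $I=\ker t$ and
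$$\rho(w)=\widehat{\{t(w)\}}-\{w\},\qquad \cR=\ker\rho=\{w\in U\,|\,w+w^*\in\hH\}.$$
Then $\rho(U)\subseteq I$ and $\rho(\hh\circ w)=\hh\circ\rho(w)$, so $\hH\circ\cR\subseteq\cR$. By P.\ M.\ Cohn's theorem \cite{Cohn}, every polynomial in three noncommuting variables that is fixed by reversal is a Jordan polynomial. Therefore
\begin{equation}\label{cohn}
\langle \hh_1,\hh_2,\hh_3\rangle\subseteq\cR\quad\mbox{for all } h_1,h_2,h_3\in H.
\end{equation}
Let $\cN$ be the largest ideal of $U$ contained in $\cR\cap K(U)$. It is $*$-invariant, and $t(\cN)$ is an ideal of $t(U)=\langle H\rangle$.

The argument for part (2) of the next lemma is taken from \cite[Lemmas 3.5 and 3.6]{BZ}.

\begin{lemma}\label{lbasic}
{\rm (1)} Every left ideal of $U$ contained in $\cR\cap K(U)$ is contained in $\cN$.

{\rm (2)} If $z\in I$ and $\hH^2z\subseteq\cR$, then $z$ is central and $K(U)z=(0)$.
\end{lemma}

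\begin{proof}
(1) Let $\cL$ be such a left ideal. Since $w\hh=\hh\circ w-\hh w$, induction on $n$ gives $\cL\hH^n\subseteq\cR$. Thus the ideal $\cL U$ lies in $\cR\cap K(U)$.

(2) Every element of $I\cap\cR$ is skew-symmetric, because $t$ is injective on $\hH$. As $\hat1\in\hH$, this applies to $z$, $\hh z$ and $\hh\hh'z$ for all $h,h'\in H$. The first two give $z\hh=\hh z$, and the third then gives $[\hh,\hh']z=0$.
\end{proof}

\begin{proposition}\label{pcrit}
Let $N$ be a $*$-invariant ideal of $A$ contained in $t(\cN)$. Then $\hh\in\cN$ for all $h\in H(N,*)$, and $\varphi$ is center-by-standard on $N$.
\end{proposition}

\begin{proof}
If $h=t(w)$ is symmetric and $w\in\cN$, then $\hh=\frac12\{w\}\in\cN$. Put $Z=\chi(\cN\cap I)$. By Lemma \ref{lbasic}\,(2), $Z$ is a central ideal of $B$ and $ZK(B)=(0)$. The required homomorphism is given by $\psi(t(w))=\chi(w)+Z$ for $w\in\cN$.
\end{proof}

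It remains to find elements of $t(\cN)$. Fix $a\in H$, and define a linear map $\Lambda:A\to U$ by
$$\Lambda(x)=[\ha,\widehat{x_+}]+\widehat{[a,x_-]}
=\tfrac12\bigl([\ha,\widehat{\{x\}}]+\widehat{\{[a,x]\}}\bigr).$$
Clearly, $t(\Lambda(x))=[a,x]$.

\begin{lemma}\label{llam}
Let $x,y\in A$, $h\in H$ and $v\in U$.
\begin{enumerate}
\item If $v$ and $[\ha,v]$ lie in $\cR$, then $\Lambda(t(v))=[\ha,v]$.
\item $\Lambda(ax)=\ha\Lambda(x)$ and $\Lambda(xa)=\Lambda(x)\ha$.
\item $\hh\Lambda(x)$ and $\Lambda(x)\Lambda(y)$ lie in $\cR$, and
$$[\ha,\hh\Lambda(x)]=\Lambda(h[a,x]),\qquad [\ha,\Lambda(x)\Lambda(y)]=\Lambda([a,x][a,y]).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $2\Lambda(t(v))=[\ha,v+v^*]+[\ha,v]-[\ha,v^*]=2[\ha,v]$.

(2) If $x$ is symmetric, apply (1) and \eqref{cohn} to $\ha\hat x$ and $\hat x\ha$. If $x$ is skew-symmetric, then $[a,x]$ is symmetric and $a\circ x$ is skew-symmetric. The definition gives $\Lambda([a,x])=[\ha,\Lambda(x)]$ and $\Lambda(a\circ x)=\ha\circ\Lambda(x)$, and we add and subtract these equations.

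(3) We may assume that each of $x$ and $y$ is symmetric or skew-symmetric. Then both products lie in a subalgebra generated by $\ha$ and two more elements of $\hH$. Now use \eqref{cohn} and (1).
\end{proof}

The next lemma is modelled on the Peirce decomposition argument of \cite{Mar}. Commuting variables take the place of the eigenvalues of $a$, and a polynomial identity takes the place of the decomposition of $1$.

\begin{lemma}\label{lsig}
For all $r,x,y\in A$ we have $r\,d(a;x,y)\in t(\cN)$.
\end{lemma}

\begin{proof}
The ring $F[\alpha,\beta,\lambda_0,\lambda_1,\lambda_2]$ acts on the multilinear maps $s(h,r,x,y)$ from $H\times A^3$ to $U$ as follows. The variable $\alpha$ multiplies the value by $\ha$ on the left, and $\beta,\lambda_0,\lambda_1,\lambda_2$ are the substitutions $r\mapsto ar$, $x\mapsto ax$, $y\mapsto ay$, $y\mapsto ya$, respectively. The last four also act on maps of $(r,x,y)$. Put
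$$\alpha_i=\alpha-\lambda_i,\qquad\beta_i=\beta-\lambda_i,\qquad \kappa=\lambda_0-\lambda_2.$$
Write $\bar x=[a,x]$ and $\bar y=[a,y]$, and consider the maps
$$s_0=\Lambda(r)\Lambda(x)\Lambda(y),\qquad s_1=\Lambda(r\bar x)\Lambda(y),\qquad s_2=\Lambda(r\bar x\bar y).$$
By Lemma \ref{llam}\,(2), a factor $a$ can be moved from the right of $r$ to the left of $x$, and from the right of $x$ to the left of $y$, in each of them. Also, $t(s_i)=\beta_i\cdot r\bar x\bar y$. Lemma \ref{llam}\,(3) gives
$$\beta_1s_0=\beta_0s_1,\qquad \beta_2s_1=\beta_1s_2,\qquad \kappa s_0=\Lambda(r)\Lambda(\bar x\bar y),\qquad \kappa\beta_2s_0=\kappa\beta_0s_2.$$
Now let $s_i'=\hh\,s_i(r,x,y)$ and $s_i''=s_i(hr,x,y)$. The above equations, and Lemma \ref{llam}\,(3) applied to $\hh$ and the first factor of $s_i$, show that
\begin{equation}\label{rel}
\kappa\beta_js_i'=\kappa\beta_is_j',\qquad \kappa\alpha_js_i''=\kappa\alpha_is_j'',\qquad \alpha_is_i'=\beta_is_i''
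\end{equation}
for all $i,j$.

The linear forms $\beta_0,\beta_1,\beta_2$ are independent. Hence every relation $\sum p_i\beta_i=0$ with polynomial coefficients is a combination of the relations $\beta_j\beta_i-\beta_i\beta_j=0$. By \eqref{rel}, the map $\kappa\sum p_is_i'$ therefore depends only on the polynomial $\sum p_i\beta_i$. In the same way, $\kappa\sum p_is_i''$ depends only on $\sum p_i\alpha_i$.

Put $\pi=(\lambda_1-\lambda_2)(\lambda_0-\lambda_2)$ and $(\gamma_0,\gamma_1,\gamma_2)=(\lambda_1-\lambda_2,\lambda_2-\lambda_0,\lambda_0-\lambda_1)$. Since $\sum\gamma_i=\sum\gamma_i\lambda_i=0$ and $\sum\gamma_i\lambda_i^2=\Delta$, we have
$$\Delta=\pi(\beta_1-\beta_0)=\sum_i\gamma_i\alpha_i\beta_i=\pi(\alpha_1-\alpha_0).$$
Consequently,
$$\kappa\pi(s_1'-s_0')=\kappa\sum_i\gamma_i\alpha_is_i'=\kappa\sum_i\gamma_i\beta_is_i''=\kappa\pi(s_1''-s_0'').$$
This says that the map $\sigma=\kappa\pi(s_1-s_0)$ satisfies $\hh\,\sigma(r,x,y)=\sigma(hr,x,y)$. Thus $\sigma(A,x,y)$ is a left ideal of $U$.

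This left ideal lies in $\cR$, because $s_1$ and $\kappa s_0$ take values in $\Lambda(A)\Lambda(A)$. It lies in $K(U)$, because the factor $\lambda_1-\lambda_2$ of $\pi$ turns $\Lambda(y)$ into $[\ha,\Lambda(y)]$. By Lemma \ref{lbasic}\,(1), it lies in $\cN$. Finally, $t(\sigma(r,x,y))=\kappa\Delta\cdot r\bar x\bar y=r\,d(a;x,y)$.
\end{proof}

\begin{theorem}\label{td}
For every algebra $A$ with involution, every Jordan homomorphism $\varphi:H(A,*)\to B$ is center-by-standard on $D(A,*)$. Moreover, if $A$ is unital, then $D(A,*)\subseteq t(\cN)$.
\end{theorem}

\begin{proof}
Let $W$ be the linear span of all $d(a;x,y)$ with $a\in H$ and $x,y\in A$. By Lemma \ref{lsig}, the left ideal $AW\langle H\rangle$ lies in $t(\cN)$. If $k$ is skew-symmetric, then the derivation $\ad_k$ preserves $H$. It also preserves $W$, which contains the linearizations of $d$ since $F$ is infinite. From $wk=kw-[k,w]$ we see that $AW\langle H\rangle$ is a right ideal too. So it equals $D(A,*)$, and Proposition \ref{pcrit} applies.
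\end{proof}

\begin{corollary}\label{cd}
Let $\varphi:H(A,*)\to B$ be a Jordan homomorphism whose image generates $B$.
\begin{enumerate}
\item If $B$ is semiprime, then $\varphi$ is standard on $H(D(A,*),*)$.
\item If $A$ is unital and $A=D(A,*)$, then $\varphi$ is standard.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $Z=(0)$: in the first because $Z^2=(0)$, and in the second because the unity $\varphi(1)$ of $B$ lies in $K(B)$.
\end{proof}

In view of \eqref{three}, part (2) contains Martindale's theorem. Applied to the exchange involution, Theorem \ref{td} shows that a Jordan homomorphism defined on a whole algebra $A$ is, modulo $Z$, the sum of a homomorphism and an antihomomorphism with orthogonal images on the ideal generated by all $d(a;x,y)$ with $a,x,y\in A$.

\section{Jordan homomorphisms on a larger T-ideal}\label{sec3}

To reach the optimal asymptotics we need a second polynomial. Put
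$$f(a,b)=\bigl[a,(\ad_a^3b)^2\bigr],\qquad g=[c_1,c_2]\,y\,\ad_a^{64}\bigl(xf(a,b)\bigr)\,z\,[c_3,c_4].$$
Let $\cV$ be the class of algebras with involution on which $d(a;x,y)$ and $g$ vanish whenever $a,b,c_1,\dots,c_4$ are symmetric and $x,y,z$ are arbitrary. Let $G$ be the T-ideal of ordinary identities that hold in all algebras from $\cV$. It is invariant under reversal, since these algebras are isomorphic to their opposites.

\begin{theorem}\label{tpos}
The {\rm T}-ideal $G$ has the following properties.
\begin{enumerate}
\item Every Jordan homomorphism $\varphi:H(A,*)\to B$ is center-by-standard on $G(A)$. In particular, $G$ is admissible.
\item Every element of $T(M_4)$ is nilpotent modulo $G$.
\item If ${\rm char}(F)=0$, then $G$ contains a power of $T_0$, and there are constants $\gamma$ and $r$ such that
$$c_n(G)\le c_n(T_0)+\gamma n^r8^n\quad\mbox{for all } n.$$
\end{enumerate}
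\end{theorem}

Three lemmas are needed for (1), and one more for (3). We keep the notation of Section \ref{sec2}. For $x,y,z,w\in H$ put
$$\delta(x,y,z,w)=\rho(\hat x\hat y\hat z\hat w)\in I\cap\hH^4.$$
Modulo $\hH^3\subseteq\cR$, a product of four elements of $\hH$ is an alternating function of its factors. Hence $\delta$ is alternating. In the equation
$$\hat x\circ(\hat x\hat y\hat z\hat w)=\hat x^2\hat y\hat z\hat w+\hat x(\hat y\hat z\hat w)\hat x$$
the last term lies in $\cR$, so $\delta(x^2,y,z,w)=\hat x\circ\delta(x,y,z,w)$. Thus $\delta$ is a Jordan derivation in each argument.

\begin{lemma}\label{lsix}
If $w\in K(U)$ and $\hH^6w\subseteq\cR$, then $w\in\cN$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the span of the values of $\delta$. The reversal of four letters is an even permutation, so $2v\equiv\{v\}\equiv-\rho(v)$ modulo $\hH^3$ for $v\in\hH^4$. Hence $\hH^4\subseteq\hH^3+\mathcal T$, and induction gives $U=\hH^3+U\mathcal T$.

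Let $z\in\mathcal T$. Then $zw\in I$ and $\hH^2zw\subseteq\cR$, so $K(U)zw=(0)$ by Lemma \ref{lbasic}\,(2). Since $U=\hH+K(U)$, we get $Uzw=\hH zw\subseteq\cR$. Thus $Uw\subseteq\cR$, and Lemma \ref{lbasic}\,(1) applies.
\end{proof}

Fix $a\in H$, and put
$$H_a=\{q\in H\,|\,\delta(a,q,y,z)=0\mbox{ for all }y,z\in H\}.$$
The next lemma uses the kind of calculation with tetrads that underlies \cite{Z}.

\begin{lemma}\label{ltet}
The space $H_a$ is a Jordan subalgebra of $H$. It contains $a$, $H(D(A,*),*)$, all $[[q,q'],x]$ with $q,q'\in H_a$ and $x\in H$, and all $[a,b]^2$ with $b\in H$.
\end{lemma}

\begin{proof}
Clearly $a\in H_a$. If $q\in H(D(A,*),*)$, then $\hat q\in\cN$ by Proposition \ref{pcrit} and Theorem \ref{td}. Hence $\ha\hat q\hat y\hat z\in\cN\subseteq\cR$ and $q\in H_a$.

For $q\in H_a$, the derivation property gives $\delta(a,q\circ x,y,z)=\hat q\circ\delta(a,x,y,z)$, and similarly in the last two arguments. So $H_a$ is a Jordan subalgebra. Let also $q'\in H_a$. Computing $\delta(a,q\circ x,q'\circ y,z)$ in two ways, we see that the Jordan multiplications by $\hat q$ and $\hat q'$ commute on $\delta(a,x,y,z)$. Therefore
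$$[[q,q'],x]=q\circ(q'\circ x)-q'\circ(q\circ x)\in H_a.$$

Finally, let $w=\delta(a,b,y,z)$. We have $\delta(a,b,q,H)=(0)$ for $q=a,a^2,b$. Computing $\delta(a,b,q\circ y,q'\circ z)$ in two ways shows that the Jordan multiplications by $\ha,\ha^2,\hat b$ commute on $w$. This means that $w$ commutes with $[\ha,\hat b]$ and with $[\ha^2,\hat b]=\ha\circ[\ha,\hat b]$. Hence $[\ha,w]\circ[\ha,\hat b]=0$. The Jordan derivation $\delta(a,\,\cdot\,,y,z)$ sends $a$ to $0$ and $b$ to $w$, so it sends the Jordan polynomial $[a,b]^2$ to $[\ha,w]\circ[\ha,\hat b]=0$.
\end{proof}

\begin{lemma}\label{lhall}
For all $a,b\in H$ and $x\in A$ we have $\ad_a^{64}(xf(a,b))\in t(\cN)$.
\end{lemma}

\begin{proof}
Write $f=f(a,b)=[a,p]$, where $p=[a,\ad_a^2b]^2\in H_a$. The element $f$ is skew-symmetric, and
$$[a,f]=d(a;[a,b],[a,b])\in D(A,*).$$
Hence the left ideal $N=Af+D(A,*)$ satisfies $Na\subseteq N$. Put $N_n=\ad_a^n(N)$. These spaces form a descending chain, and each is closed under left and right multiplication by $a$.

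We claim that $\{w\}\in H_a$ for every $w\in N_1$. By Lemma \ref{ltet}, we may work modulo $D(A,*)$, so it suffices to consider $w=[a,r]f$. If $r$ is skew-symmetric, then $h=[a,r]\in H$ and $\{w\}=[h,[a,p]]\in H_a$. If $r$ is symmetric, then
$$\{w\}=f\circ[a,r]=[[a,a\circ p],r]-a\circ[[a,p],r]\in H_a.$$
This proves the claim.

Fix $h,h'\in H$, and put $v(w)=\hh\hh'\Lambda(w)$ for $w\in N_1$. By the definition of $\Lambda$ and the claim, $\rho(v(w))=2\delta(h,h',a,w_+)=0$. So $v(w)$ and $v(w)\ha=v(wa)$ lie in $\cR$, and hence so does $[\ha,v(w)]=\ha\circ v(w)-2v(w)\ha$. Lemma \ref{llam}\,(1) gives
\begin{equation}\label{vw}
[\ha,v(w)]=\Lambda(hh'[a,w]).
\end{equation}

For $n\ge1$, let $\cL_n$ be the linear span of $\hH\Lambda(N_n)$. It lies in $\cR$ and contains $\Lambda(N_n)$. It is closed under left multiplication by $\ha$, since $\ha\hh=\widehat{a\circ h}-\hh\ha$. Let us show that
\begin{equation}\label{step}
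\hH\cL_{2n+1}\subseteq\cL_n.
\end{equation}
Let $F[\alpha,\mu,\nu]$ act on linear maps $N_n\to U$, where $\alpha$ multiplies the value by $\ha$ on the left, and $\mu,\nu$ are the substitutions $w\mapsto aw$, $w\mapsto wa$. The polynomials $\Pi$ for which $\Pi v$ maps $N_n$ into $\cL_n$ form an ideal. This ideal contains $\alpha-\mu$, because
$$((\alpha-\mu)v)(w)=[\ha,\hh\hh']\Lambda(w)\quad\mbox{and}\quad[\ha,\hh\hh']=\Lambda(hh')\in\hH+[\ha,\hH].$$
It contains $(\alpha-\nu)^{n+1}$, because \eqref{vw} gives
$$((\alpha-\nu)^{n+1}v)(w)=\Lambda\bigl(\ad_a^n(hh'[a,w])\bigr)\in\Lambda(N_n).$$
So it contains $(\mu-\nu)^{n+1}$. This means that $v(N_{2n+1})\subseteq\cL_n$, which is \eqref{step}.

Five applications of \eqref{step} give $\hH^6\Lambda(N_{63})\subseteq\hH^5\cL_{63}\subseteq\cL_1\subseteq\cR$. Also $\Lambda(N_{63})\subseteq[\ha,U]\subseteq K(U)$. By Lemma \ref{lsix}, $\Lambda(N_{63})\subseteq\cN$, and therefore $N_{64}\subseteq t(\cN)$.
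\end{proof}

For part (3) we use the following known results. Let $F$ be algebraically closed of characteristic $0$. For a superalgebra $C=C_0\oplus C_1$, let $E(C)=C_0\otimes E_0+C_1\otimes E_1$ be its Grassmann envelope. A superinvolution on $C$ induces the involution $c\otimes\omega\mapsto c^*\otimes\omega$ on $E(C)$.

\begin{enumerate}
\item[(i)] Every PI-algebra with involution has the same identities with involution as $E(C)$, for some finite-dimensional superalgebra $C$ with superinvolution \cite{AGK}.
\item[(ii)] Such a superalgebra is the sum of its radical $\Rad(C)$ and of a direct sum of graded $*$-invariant $*$-simple subalgebras \cite{GIL}, which we call its {\bf components}. By \cite{Rac, BTT}, each component is one of the following:
\begin{itemize}
\item $M_{k,2l}$ with the orthosymplectic superinvolution, of degree $k+l$;
\item $M_{k,k}$ with the transpose superinvolution, of degree $k$;
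\item the direct sum of $M_{k,l}$ or $Q(k)$ and its super-opposite, with the exchange superinvolution, of degree $k+l$ or $k$, respectively.
\end{itemize}
Here $M_{k,l}$ is the matrix superalgebra over $F$, and $Q(k)=M_k\oplus M_ku$ with $u$ odd and $u^2=1$. The unity of a component of degree $m$ is a sum of $m$ nonzero orthogonal even symmetric idempotents.
\item[(iii)] Suppose that $C$ is finite-dimensional and not nilpotent. Let $q$ be the largest dimension of a sum of distinct simple graded summands $S_1,\dots,S_m$ of a semisimple part of $C$ with $S_1\Rad(C)S_2\cdots\Rad(C)S_m\ne(0)$. Then $c_n(T(E(C)))$ lies between $\gamma_1n^{r_1}q^n$ and $\gamma_2n^{r_2}q^n$ for some constants $\gamma_i>0$ and $r_i$ \cite{GZ}.
\end{enumerate}

We will repeatedly use the fact that $\omega w=0$ implies $w=0$ if $w\in E(C)$ and $\omega$ is an even monomial in generators of $E$ that do not occur in $w$.

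\begin{lemma}\label{lblock}
Let $F$ and $C$ be as above, and suppose that $E(C)\in\cV$. Let $S$ be a component of $C$ of degree at least $2$, with unity $\ve$. Then $S$ has degree $2$, and $\ve$ is central in $C$. If $\dim S>8$, then $S$ is $M_{0,4}$, $M_{1,2}$ or $M_{2,2}$, and $E(\ve C)$ satisfies all identities from $T_0$.
\end{lemma}

\begin{proof}
By \eqref{three},
\begin{equation}\label{threeC}
e_1Ce_2Ce_3=(0)
\end{equation}
for all orthogonal even symmetric idempotents $e_i$ of the unital hull of $C$. Every nonzero even symmetric idempotent of $S$ generates $S$ as an ideal. So $S$ cannot contain three orthogonal ones, and it has degree $2$. Write $\ve=e+e'$ accordingly. As $e'\in SeSe'$, we have $e'C(1-\ve)\subseteq SeCe'C(1-\ve)=(0)$. The same holds for $e$, so $\ve C(1-\ve)=(0)$. Applying $*$, we see that $\ve$ is central.

Put $R=E(\ve C)$. We claim that the symmetric elements of $e'Re'$ commute. For $w\in eRe'$ we have $w=e[e,w+w^*]$, and $eSe'+e'Se$ generates $S$ as an ideal. Hence the ideal of $R$ generated by commutators of symmetric elements contains $\ve\otimes\omega$ for all sufficiently long even monomials $\omega$. The identity $g=0$ therefore implies that $\ad_a^{64}(xf(a,b))=0$ on $R$.

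Let $h\in H(e'Re',*)$ and $w,x\in eRe'$. Let $\eta$ be a product of two generators of $E$ not occurring in $h,w,x$, and substitute $a=e+\eta h$ and $b=w+w^*$. Then $\ad_a^3b=w_1-w_1^*$ with $w_1=w(e'-\eta h)^3$, so $f(a,b)=-\eta[h,w^*w]$. Since $\ad_a$ is the identity on $\eta\, eRe'$, we obtain $x[h,w^*w]=0$. Now $e'ReRe'$ contains $e'\otimes\omega$ for all sufficiently long even $\omega$, so $[h,w^*w]=0$. By linearization, $h$ commutes with all symmetric elements of $e'ReRe'$. These include $\omega h'$ for every $h'\in H(e'Re',*)$, and the claim follows. In other words, the homogeneous symmetric elements of $e'Ce'$ supercommute.

By (ii), the components of degree $2$ and dimension greater than $8$ are $M_{0,4}$ and $M_{1,2}$ (orthosymplectic), $M_{2,2}$ (transpose), and the sum of $Q(2)$ and its super-opposite. In the last case $E(e'Se')\cong E\oplus E^{\rm op}$ with the exchange involution, which contradicts the claim. In the other cases $\ve C$ is the graded tensor product of the matrix superalgebra $S$ and its supercentralizer $L$, which is $*$-invariant. We show that $L$ is supercommutative.

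If $S$ is $M_{0,4}$ or $M_{1,2}$, we may choose $e'$ so that $e'Se'=M_2$ with the symplectic involution. Let $h,h'$ be symmetric and $k,k'$ be skew-symmetric homogeneous elements of $L$. Then $e'h$, $e'h'$, $e_{12}k$ and $e_{21}k'$ are symmetric, so they supercommute. Thus $h$ supercommutes with $h'$ and $k$, and $kk'=0$, as required.

If $S=M_{2,2}$, then $e'Se'=M_{1,1}$ contains an odd symmetric element $u$ and an odd skew-symmetric element $u'$ with $uu'+u'u=e'$. If $k\in L$ is homogeneous and skew-symmetric, then $u'k$ is symmetric, and the supercommutator of $u$ and $u'k$ is $e'k$. So $k=0$. Thus $L$ consists of symmetric elements, and is again supercommutative.

It follows that $R$ satisfies all multilinear identities of $E(S)$. This algebra is $M_4(E_0)$, $M_{1,2}(E)$ or $M_{2,2}(E)$, and each of them satisfies the identities from $T_0$.
\end{proof}

\noindent{\em Proof of Theorem \ref{tpos}.}
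(1) We may assume that $A$ is unital. Let $c\in[H,H]$, and let $k$ be skew-symmetric. Then $2kc=k\circ c+[k,c]\in H+[H,H]$, so $A[H,H]\subseteq\langle H\rangle$. Since $ck=kc-[k,c]$, the whole ideal $A[H,H]A$ lies in $\langle H\rangle$. By Lemma \ref{lhall}, the ideal of $A$ generated by the values of $g$ therefore lies in $t(\cN)$. Together with Theorem \ref{td}, this shows that $t(\cN)$ contains the $*$-invariant ideal $N$ generated by the values of $d$ and $g$. As $A/N\in\cV$, we have $G(A)\subseteq N$. Now apply Proposition \ref{pcrit}.

(2) Let $R$ be the free algebra of $\cV$ on generators $x_1,x_2,\dots$. By S.\ A.\ Amitsur's theorem \cite{Am}, an algebra that satisfies a nontrivial identity with involution is a PI-algebra, so $R$ is one. Let $\Omega$ be an uncountable algebraically closed extension of $F$. The algebra $R\otimes\Omega$ still satisfies $d=0$, and has countable dimension over $\Omega$. By theorems of Amitsur and Kaplansky (see \cite{Row}), its Jacobson radical is nil and its primitive quotients are matrix algebras $M_n(\Omega)$.

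Let $Q$ be a primitive ideal. The quotient by $Q\cap Q^*$ is either $M_n(\Omega)$ with an involution, or $M_n(\Omega)\oplus M_n(\Omega)^{\rm op}$ with the exchange involution. If $n\ge5$, it contains orthogonal symmetric idempotents that contradict \eqref{three}. So $n\le4$. Hence every element of $T(M_4)$, evaluated at the $x_i$, lies in the Jacobson radical and is nilpotent. This proves (2).

(3) In characteristic $0$, T-ideals are determined by their multilinear elements, so we may assume that $F$ is algebraically closed. By (i), $G=T(E(C))$ with $C$ finite-dimensional and $E(C)\in\cV$. Lemma \ref{lblock} gives a direct sum decomposition $C=C'\oplus C''\oplus C'''$, where
\begin{itemize}
\item $E(C')$ satisfies all identities from $T_0$;
\item $C''$ is a direct sum of superalgebras, each having a single component, of degree $2$ and dimension at most $8$;
\item all components of $C'''$ have degree $1$.
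\end{itemize}
A component of degree $1$ has dimension at most $4$. By \eqref{threeC}, a nonzero product as in (iii) cannot involve three different components. So the number $q$ for $C''\oplus C'''$ is at most $8$, unless this algebra is nilpotent. Put $Q=T(E(C''\oplus C'''))$. Then $G\supseteq T_0\cap Q$, and hence
$$c_n(G)\le c_n(T_0)+c_n(Q)\le c_n(T_0)+\gamma n^r8^n.$$
Finally, every simple graded summand of a component of $C$ is $Q(1)$ or embeds in $M_{0,4}$ or $M_{2,2}$, and $E(Q(1))\cong E$ embeds in $M_{1,1}(E)$. Thus $T_0(E(C))$ lies in the nilpotent ideal $E(\Rad(C))$, and $G$ contains a power of $T_0$. \hfill$\qed$

\section{Nonstandard Jordan homomorphisms and optimality}\label{sec4}

We now show that Theorem \ref{tpos} is optimal in the sense described in the introduction.

\begin{theorem}\label{tneg}
Let $P$ be an admissible {\rm T}-ideal.
\begin{enumerate}
\item $P$ is properly contained in $T_0$.
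\item If ${\rm char}(F)=0$, then there are constants $\gamma>0$ and $r$ such that
$$c_n(P)\ge c_n(T_0)+\gamma n^{-r}8^n\quad\mbox{for all sufficiently large } n.$$
\end{enumerate}
\end{theorem}

The proof rests on three examples. Throughout, $P$ is admissible. All we use is that, for $h,h_1,\dots,h_m\in H(P(A),*)$,
\begin{equation}\label{test}
h_1\cdots h_m=0\quad\mbox{implies}\quad\varphi(h_1)\cdots\varphi(h_m)\varphi(h)=0.
\end{equation}

\begin{lemma}\label{llong}
Let $W$ be a nonzero ideal of $M_{2,2}(E)$ that is invariant under permutations of the generators of $E$. Then $W$ contains every element $\omega e_{ij}$ of $M_{2,2}(E)$ in which $\omega$ is a sufficiently long monomial.
\end{lemma}

\begin{proof}
Multiplying a nonzero element of $W$ by matrix units, with new generators as coefficients where necessary, we get $ue_{11}\in W$ with $0\ne u\in E_0$. Choose a shortest monomial of $u$. Multiply $u$ by all other generators occurring in $u$, and by a new one if parity requires it. This gives $\omega_0e_{11}\in W$ for a single monomial $\omega_0$. It remains to permute the generators and multiply again.
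\end{proof}

Let $R$ be a unital algebra with involution, and let $\theta:R\to R$ be a linear map with
\begin{equation}\label{theta}
\theta(x)\theta(x^*)=xx^*,\qquad\theta(hx)=h\theta(x),\qquad\theta(xh)=\theta(x)h
\end{equation}
for all $x\in R$ and $h\in H(R,*)$. Endow $A=M_2(R)$ with the $*$-transpose involution. Comparing squares shows that
$$\varphi:\begin{bmatrix}h&x\\x^*&h'\end{bmatrix}\mapsto\begin{bmatrix}h&\theta(x)\\ \theta(x^*)&h'\end{bmatrix}$$
is a Jordan homomorphism from $H(A,*)$ to $A$. We write $X(x)$ for the matrix on the left when $h=h'=0$.

The first example is a split form of one that goes back to F.\ D.\ Jacobson and N.\ Jacobson \cite{JJ} (see also \cite{Mar, BZs}).

\begin{example}\label{ex1}
Let $R=M_2$ with the symplectic involution $x^*={\rm tr}(x)-x$. Then $H(R,*)=F$, and $\theta(x)=x^*$ satisfies \eqref{theta}. Put $e={\rm diag}(1,0)\in A\cong M_4$. Since $e_{11}e_{21}^*=0$ and $e_{11}^*e_{21}=e_{21}$, we have
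$$eX(e_{11})X(e_{21})=0,\qquad\varphi(e)\varphi(X(e_{11}))\varphi(X(e_{21}))\varphi(1)\ne0.$$
By \eqref{test}, $P(A)\ne A$. As $A$ is simple, $P\subseteq T(M_4)$.
\end{example}

The second example reflects the fact, found by C.\ Mart\'inez and Zelmanov \cite{MZ}, that the Jordan superalgebra $JP(2)$ has an infinite-dimensional special universal envelope.

\begin{example}\label{ex2}
Let $R=M_{1,1}(E)$, with
$$\begin{bmatrix}p&\xi\\ \zeta&q\end{bmatrix}^*=\begin{bmatrix}q&\xi\\-\zeta&p\end{bmatrix},\qquad
\theta\begin{bmatrix}p&\xi\\ \zeta&q\end{bmatrix}=\begin{bmatrix}p&\xi+\zeta\\ \zeta&q\end{bmatrix}.$$
The symmetric elements are the matrices $p+\xi e_{12}$, and \eqref{theta} is checked directly, using $\zeta^2=0$. Here $A\cong M_{2,2}(E)$. Suppose that $P(A)\ne(0)$. By Lemma \ref{llong}, there are odd monomials $\zeta_1,\zeta_2$ and an even monomial $\omega$ such that $\zeta_1\zeta_2\omega\ne0$ and $P(A)$ contains $h_i=X(\zeta_ie_{21})$ and $h=\omega\cdot1$. Then
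$$h_1h_2=0,\qquad\varphi(h_1)\varphi(h_2)\varphi(h)=-\zeta_1\zeta_2\omega\cdot1\ne0,$$
contrary to \eqref{test}. Hence $P\subseteq T(M_{2,2}(E))$, and so $P\subseteq T_0$.
\end{example}

The third example links the two coefficient algebras.

\begin{example}\label{ex3}
Let $R_1=M_{1,1}(E)$ and $R_2=M_2$, with the above involutions. Consider $M=R_1\otimes R_2$ as an $(R_1,R_2)$-bimodule. Let $M^*$ be a copy of $M$, made into an $(R_2,R_1)$-bimodule by $r_2m^*r_1=(r_1^*mr_2^*)^*$. Then
$$A=\begin{bmatrix}R_1&M\\M^*&R_2\end{bmatrix},\qquad MM^*=M^*M=(0),$$
is an algebra with involution. Let $\bigwedge R_2$ be the exterior algebra of the vector space $R_2$, and define $\pi:M\to E_0\otimes\bigwedge R_2$ by $\pi(x\otimes y)=x_{22}\otimes y$. For $h=p+\xi e_{12}\in H(R_1,*)$ we have $\pi(hm)=p\pi(m)$. Also $\pi(m)^2=0$. Therefore
$$\varphi:\begin{bmatrix}p+\xi e_{12}&m\\m^*&\lambda\end{bmatrix}\mapsto\begin{bmatrix}p&\pi(m)\\ \pi(m)&\lambda\end{bmatrix}\qquad(\lambda\in F)$$
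is a Jordan homomorphism from $H(A,*)$ to $M_2(E_0\otimes\bigwedge R_2)$.

We claim that $P(A)=(0)$. Since $P\subseteq T_0$, the $*$-invariant ideal $P(A)$ lies in $M+M^*$. If it is nonzero, then so is $W=P(A)\cap M$. Right multiplications by $R_1\otimes1$ and left multiplications by $1\otimes R_2$ are endomorphisms of the bimodule $M$. They extend, by the identity on the other three blocks, to endomorphisms of the algebra $A$, so they preserve $W$. Thus $W$ is an ideal of the algebra $R_1\otimes R_2\cong M_{2,2}(E)$, and Lemma \ref{llong} applies to it.

Hence $W$ contains elements $m_i=\omega_ie_{22}\otimes y_i$, $i=1,2,3$, where $\omega_1\omega_2\omega_3\ne0$ and the $y_i$ are linearly independent. The symmetric elements $h_i=m_i+m_i^*$ satisfy $h_1h_2=0$ and $\varphi(h_1)\varphi(h_2)\varphi(h_3)\ne0$. This contradicts \eqref{test} and proves the claim.
\end{example}

\noindent{\em Proof of Theorem \ref{tneg}.}
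Let $A$ be the algebra from Example \ref{ex3}. We know that $P\subseteq T_0\cap T(A)$.

(1) It suffices to find an element of $T_0$ that does not vanish on $A$. Let $\Pi$ be the product of all $\lambda_i-\lambda_j$ with $0\le i<j\le7$ and
$$(i,j)\ne(0,2),(1,3),(4,6),(5,7).$$
Let $g_0$ be obtained from $\Pi(a;x_1,\dots,x_7)$ by alternating in $x_1,x_3$ and symmetrizing in $x_5,x_7$.

To check that $g_0$ vanishes on $M_4$ and $M_{2,2}(E)$, we may take $F$ algebraically closed. By Zariski density, we may assume that the scalar part of $a$ has four distinct eigenvalues. Then $a$ is conjugate to a diagonal matrix, and we assume that it is diagonal. An entry of $g_0$ is a sum over sequences of eight indices from $\{1,2,3,4\}$. The factor $\Pi$ kills all sequences except those of the form $(i,j,i,j,k,l,k,l)$ with $i,j,k,l$ distinct. Such a sequence contributes a multiple of
$$\bigl((x_1)_{ij}(x_2)_{ji}(x_3)_{ij}-(x_3)_{ij}(x_2)_{ji}(x_1)_{ij}\bigr)\,(x_4)_{jk}\,
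\bigl((x_5)_{kl}(x_6)_{lk}(x_7)_{kl}+(x_7)_{kl}(x_6)_{lk}(x_5)_{kl}\bigr).$$
The first factor vanishes if the entries in position $(i,j)$ are even, as they always are in $M_4$. In $M_{2,2}(E)$, if they are odd, then the entries in position $(k,l)$ are odd as well, and the last factor vanishes. Thus $g_0\in T_0$.

In $A$, let $a\in R_1\oplus R_2$ be diagonal with four distinct scalar entries. Take generators $\xi_1,\xi_2,\xi_3$ of $E$, and put
\begin{gather*}
x_1=\xi_1e_{12},\quad x_2=\xi_2e_{21},\quad x_3=\xi_3e_{12}\quad\mbox{in }R_1,\\
x_4=e_{22}\otimes e_{11}\quad\mbox{in }M,\qquad x_5=x_7=e_{12},\quad x_6=e_{21}\quad\mbox{in }R_2.
\end{gather*}
The value of $g_0$ is a nonzero multiple of $\xi_1\xi_2\xi_3e_{12}\otimes e_{12}\in M$. This proves (1).

(2) Let $g_1\in T_0$ be the full linearization of $g_0$, and put $g_2=ug_1u'$ with new variables $u,u'$. Let $m$ be the degree of $g_2$. The values of $g_2$ on $A$ with $u\in R_1$ and $u'\in R_2$ span a nonzero sub-bimodule $W$ of $M$. As in Example \ref{ex3}, $W$ contains $\omega\cdot1\otimes1$ for all sufficiently long even monomials $\omega$.

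Take $k=n-m$ further variables $z_1,\dots,z_k$, and put $l=\lfloor k/2\rfloor$. For each $l$-element set $S\subseteq\{1,\dots,k\}$, consider the polynomials $v_ig_2v_j'$. Here the $v_i$ form a basis, modulo $T(R_1)$, of the multilinear polynomials in the $z_s$ with $s\in S$. The $v_j'$ form a basis, modulo $T(R_2)$, of the multilinear polynomials in the remaining $z_s$. All these products lie in $T_0$ and are multilinear of degree $n$.

They are linearly independent modulo $T(A)$. Indeed, given a linear relation, fix $S$ and substitute elements of $R_1$ for $u$ and the $z_s$ with $s\in S$, and elements of $R_2$ for $u'$ and the other $z_s$. All terms belonging to other sets vanish, because $R_1R_2=R_2R_1=R_2M=(0)$. What remains is $\sum\gamma_{ij}v_iWv_j'=(0)$, with the same element of $W$ in each term. Choosing $\omega$ in new generators, we get $\sum\gamma_{ij}v_i\otimes v_j'=0$ in $R_1\otimes R_2$ for all such substitutions. Hence all $\gamma_{ij}$ are $0$.

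Since $P\subseteq T_0\cap T(A)$, it follows that
$$c_n(P)-c_n(T_0)\ge\binom{k}{l}\,c_l(T(R_1))\,c_{k-l}(T(R_2)).$$
By (iii), the last two factors are at least $4^l$ and $4^{k-l}$, up to polynomial factors. As $\binom kl\ge 2^k/(k+1)$, the assertion follows. \hfill$\qed$

\medskip

Combining the two theorems, we obtain our second main result.

\begin{corollary}\label{cfin}
The {\rm T}-ideal $G$ is admissible, and every admissible {\rm T}-ideal is properly contained in $T_0$. The polynomials that are nilpotent modulo $G$ are exactly the elements of $T(M_4)$. If ${\rm char}(F)=0$, then $G$ contains a power of every admissible {\rm T}-ideal,
$$\lim_{n\to\infty}\frac{c_n(G)}{c_n(T_0)}=1,\qquad\lim_{n\to\infty}\bigl(c_n(G)-c_n(T_0)\bigr)^{1/n}=8,$$
and $\liminf\,(c_n(P)-c_n(T_0))^{1/n}\ge8$ for every admissible {\rm T}-ideal $P$.
\end{corollary}

\begin{proof}
The free algebra modulo $T(M_4)$ is the algebra of generic $4\times4$ matrices, which is a domain (see \cite{Row}). Since $G\subseteq T(M_4)$, a polynomial that is nilpotent modulo $G$ lies in $T(M_4)$. By (iii), $c_n(T_0)^{1/n}$ tends to $16$ in characteristic $0$. The rest follows from Theorems \ref{tpos} and \ref{tneg}.
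\end{proof}

The same argument shows that the standard polynomial of degree $4$, which lies in $T(M_2)$, is not nilpotent modulo any admissible T-ideal. The exact largest admissible T-ideal, if there is one, remains unknown. It would lie between $G$ and $T_0\cap T(A)$, where $A$ is the algebra from Example \ref{ex3}.

\begin{thebibliography}{99}

\bibitem{AGK} E. Aljadeff, A. Giambruno, Y. Karasik, Polynomial identities with involution, superinvolutions and the Grassmann envelope, {\em Proc. Amer. Math. Soc.} {\bf 145} (2017), 1843--1857.

\bibitem{Am} S. A. Amitsur, Identities in rings with involutions, {\em Israel J. Math.} {\bf 7} (1969), 63--68.

\bibitem{BTT} Yu. Bahturin, M. Tvalavadze, T. Tvalavadze, Group gradings on superinvolution simple superalgebras, {\em Linear Algebra Appl.} {\bf 431} (2009), 1054--1069.

\bibitem{BZ} M. Bre\v sar, E. Zelmanov, Jordan homomorphisms and T-ideals, arXiv:2508.07191.

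\bibitem{BZs} M. Bre\v sar, E. Zelmanov, Jordan homomorphisms: A survey, arXiv:2510.16876.

\bibitem{Cao} Cao Minh Nam, Orthogonality of defect ideals for Jordan homomorphisms, arXiv:2610.17518.

\bibitem{Cohn} P. M. Cohn, On homomorphic images of special Jordan algebras, {\em Canad. J. Math.} {\bf 6} (1954), 253--264.

\bibitem{For} E. Formanek, Central polynomials for matrix rings, {\em J. Algebra} {\bf 23} (1972), 129--132.

\bibitem{GIL} A. Giambruno, A. Ioppolo, D. La Mattina, Varieties of algebras with superinvolution of almost polynomial growth, {\em Algebr. Represent. Theory} {\bf 19} (2016), 599--611.

\bibitem{GZ} A. Giambruno, M. Zaicev, Exponential codimension growth of PI algebras: an exact estimate, {\em Adv. Math.} {\bf 142} (1999), 221--243.

\bibitem{JJ} F. D. Jacobson, N. Jacobson, Classification and representation of semi-simple Jordan algebras, {\em Trans. Amer. Math. Soc.} {\bf 65} (1949), 141--169.

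\bibitem{JR} N. Jacobson, C. E. Rickart, Homomorphisms of Jordan rings of self-adjoint elements, {\em Trans. Amer. Math. Soc.} {\bf 72} (1952), 310--322.

\bibitem{Mar} W. S. Martindale 3rd, Jordan homomorphisms of the symmetric elements of a ring with involution, {\em J. Algebra} {\bf 5} (1967), 232--249.

\bibitem{MZ} C. Mart\'inez, E. Zelmanov, Specializations of Jordan superalgebras, {\em Canad. Math. Bull.} {\bf 45} (2002), 653--671.

\bibitem{Mc} K. McCrimmon, The Zelmanov approach to Jordan homomorphisms of associative algebras, {\em J. Algebra} {\bf 123} (1989), 457--477.

\bibitem{Rac} M. L. Racine, Primitive superalgebras with superinvolution, {\em J. Algebra} {\bf 206} (1998), 588--614.

\bibitem{Row} L. H. Rowen, {\em Ring Theory}, Vols.\ I and II, Academic Press, 1988.

\bibitem{Z} E. Zelmanov, On prime Jordan algebras II, {\em Sibirsk. Mat. Zh.} {\bf 24} (1983), 89--104.

\end{thebibliography}

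\end{document}
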